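# Intransitivity as a Substitute for Money: Strategyproof Voting with Pairwise Comparison Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voter with pairwise comparison (PC) preferences favors, among two lotteries, the one that more often yields the better outcome. Brandt, Lederer, and Suksompong (2023) proved that strategyproofness for such voters conflicts with Condorcet-consistency and, for fair rules, with efficiency. We show that far more is possible if the rule may occasionally delay its decision. The delay is the same for everybody, matters less than the decision itself, and occurs with arbitrarily small probability. *(i)* An anonymous rule on which each voter has little influence can be made exactly PC-strategyproof in this way if and only if it is weakly monotone. *(ii)* Consequently, maximal lotteries and all scoring rules can be made PC-strategyproof, with strict incentives to participate, up to an error of a number of votes that does not depend on the size of the electorate. *(iii)* Without delays, or with too few delay levels to create preference cycles, every PC-strategyproof rule misses maximality by a constant fraction of all votes.

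**JEL Classification Codes:** D71, D81, D82

## 1 Introduction

Can a voting rule respect majorities, treat voters equally, and make honesty a dominant strategy? For deterministic rules, the theorem of Gibbard (1973) and Satterthwaite (1975) says no. Lotteries help little when voters maximize expected utility. The only strategyproof and *ex post* efficient *social decision schemes (SDSs)* are then random dictatorships (Gibbard, 1977), and no strategyproof SDS guarantees a Condorcet winner more than probability $2/m$ among $m$ alternatives (Brandt, Lederer, and Romen, 2024). For $m\ge4$, Condorcet-consistency remains impossible even if all voters use one known utility scale (Lederer, 2025).

*Pairwise comparison (PC)* preferences, a special case of Fishburn's (1982) skew-symmetric bilinear utilities, offered some hope. For these preferences, the *maximal lotteries* of Fishburn (1984) avoid both Arrow's impossibility (Brandl and Brandt, 2020) and the no-show paradox (Brandl, Brandt, and Hofbauer, 2019). However, Brandt, Lederer, and Suksompong (2023) proved three impossibilities for $m\ge4$. PC-strategyproofness is incompatible with Condorcet-consistency. For anonymous and neutral SDSs, PC-efficiency is incompatible both with PC-strategyproofness and with strict PC-participation. They concluded that PC preferences offer no way around the Gibbard–Satterthwaite theorem.

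We show that they do offer one after a small addition to the model. The rule may impose a common nuisance, which we call a *delay*. Every voter prefers a shorter delay, but cares about it only when the chosen alternative is the same. Preferences over alternatives remain unrestricted, and nobody is paid or punished individually. Gibbard's theorem for expected utility is unaffected by this addition. For PC preferences, we prove the following.

- An anonymous SDS with sufficiently small individual influence can be made PC-strategyproof by rare delays if and only if it is weakly monotone. Strict PC-participation can be obtained at the same time (Theorem 1).
- This applies to an anonymous and neutral SDS that elects every Condorcet winner whose margins are at least $\lambda$, and whose outcome loses to no lottery by more than $\lambda$ votes in expectation. Here, $\lambda$ is independent of the number of voters $n$. It also applies to similarly accurate versions of Borda's rule, plurality, and every other scoring rule (Theorem 2).
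- With at most three delay levels, and in particular in the original model, every PC-strategyproof SDS sometimes loses to another lottery by $\Omega(n)$ votes (Theorem 3).

In the appendix, we also show that the error in maximality can be made polynomial in $m$, and that four delay levels suffice to approximate any scoring rule (Propositions 3 and 4).

The reason for these possibilities is that PC preferences have cycles (Steinhaus and Trybuła, 1959). Under transitive preferences, a common penalty merely ranks the profiles, so it cannot deter all manipulations along a cycle of profiles. Under PC preferences, we can choose a separate penalty for every *pair* of adjacent profiles. Moon and Moser (1967) showed that dice realize all tournaments, and Akin (2021) realized a positive multiple of any skew-symmetric matrix. Our construction needs dice whose size and strength do not depend on the number of profiles.

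Theorem 1 parallels the monotonicity characterizations of mechanisms with money (Rochet, 1987; Saks and Yu, 2005; Bikhchandani et al., 2006). Limiting individual influence is a known way to obtain *approximate* strategyproofness (McSherry and Talwar, 2007; Birrell and Pass, 2011). Nissim, Smorodinsky, and Tennenholtz (2012) make it exact by restricting how each agent may use the outcome, and Núñez and Pivato (2019) obtain truthful voting from assumptions on beliefs. Brandt and Lederer (2025) obtain possibilities by excluding only stochastically dominant manipulations. Our rules are exactly strategyproof for a complete preference relation and use neither individual restrictions nor beliefs.

## 2 The Model

Let $A$ be a set of $m\ge3$ alternatives and $\Theta$ the set of the $r=m!$ strict rankings of $A$. A *profile* $R$ assigns a ranking $\theta_i$ to each voter $i$ of a finite, non-empty electorate, whose size we denote by $n$. The skew-symmetric matrix $M_\theta$ has $M_\theta(x,y)=1$ whenever $x\succ_\theta y$. Thus $G_R=\sum_iM_{\theta_i}$ is the matrix of majority margins. An *SDS* $f$ maps every profile to a lottery in $\Delta(A)$.

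A *deviation* is a pair $(R,R')$ of profiles that differ only in that one voter reports $\theta$ in $R$ and $\theta'\ne\theta$ in $R'$. An *abstention* is a pair $(R,R')$ in which $R'$ arises from $R$ by removing a voter with ranking $\theta$. In both cases we write $p=f(R)$ and $q=f(R')$.

### 2.1 Fairness and Decisiveness

A function of profiles is *anonymous* if it depends only on how many voters report each ranking. An SDS is *neutral* if it commutes with renaming the alternatives. Its *influence* is the supremum of $\|p-q\|_1$ over all deviations and abstentions.

An SDS is *$\lambda$-Condorcet-consistent* if it chooses $x$ with probability $1$ whenever $G_R(x,y)\ge\lambda$ for all $y\neq x$. The case $\lambda=1$ is ordinary Condorcet-consistency.

### 2.2 Preferences over Lotteries

Let $\phi_\theta(p,q)=p^\top M_\theta q$. For independent draws from $p$ and $q$, this is the probability that the first is better minus the probability that the second is better. A voter with ranking $\theta$ *PC-prefers* $p$ to $q$ if $\phi_\theta(p,q)\ge0$. Skew-symmetry gives
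$$\phi_\theta(p,q)=(p-q)^\top M_\theta q,\qquad\text{so}\qquad|\phi_\theta(p,q)|\le\|p-q\|_1.\tag{1}$$

### 2.3 Efficiency

An SDS is *ex post efficient* if it never chooses an alternative to which all voters prefer some common other alternative. It is *$\lambda$-maximal* if $z^\top G_Rf(R)\le\lambda$ for all profiles $R$ and lotteries $z$. For $\lambda=0$, this says that $f(R)$ is a maximal lottery, which implies PC-efficiency. In general, no lottery improves on $f(R)$ by more than $\lambda/n$ for the average voter.

### 2.4 Delays

An *outcome* is a pair $(x,\ell)$ of an alternative and a delay level $\ell\in\{0,\dots,k-1\}$. A voter with ranking $\theta$ prefers $(x,\ell)$ to $(y,\ell')$ if $x\succ_\theta y$, or if $x=y$ and $\ell<\ell'$. He compares lotteries over outcomes by PC.

A *delay rule* $g$ maps each profile to a lottery over the $k$ levels. Its *rate* is the supremum, over all profiles, of the probability of a nonzero delay. The pair $(f,g)$ draws the alternative from $f(R)$ and, independently, the delay from $g(R)$. All voters compare delay lotteries by the same bilinear form
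$$\psi(v,w)=\sum_{\ell<\ell'}(v_\ell w_{\ell'}-v_{\ell'}w_\ell).$$

For lotteries on three levels, this comparison is transitive, because
$$2\psi(v,w)=(1+v_1)(1+w_1)\Big(\frac{v_0-v_2}{1+v_1}-\frac{w_0-w_2}{1+w_1}\Big).\tag{2}$$
On four levels it is not. Each of $\frac18(3,0,3,2)$, $\frac18(2,3,0,3)$, and $\frac18(1,3,3,1)$ beats the cyclically next one by $\frac1{32}$.

### 2.5 Incentive-Compatibility

Delays decide a comparison only if both draws return the same alternative, which happens with probability $p\cdot q$. For a voter with ranking $\theta$, the PC *advantage* of the result in $R$ over the result in $R'$ is therefore
$$\phi_\theta(p,q)+(p\cdot q)\,\psi\big(g(R),g(R')\big).\tag{3}$$

The pair $(f,g)$ is *PC-strategyproof* if (3) is non-negative for every deviation. For $k=1$, this is the usual notion. The pair satisfies *strict PC-participation* if (3) is positive for every abstention. This is slightly stronger than the usual definition, which exempts voters who cannot be made better off.

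Finally, $f$ is *weakly monotone* if $\phi_\theta(p,q)\ge\phi_{\theta'}(p,q)$ for every deviation. That is, the change from $p$ to $q$ looks at least as good under the new report as under the old one.

## 3 Smoothed Maximal Lotteries and Scoring Rules

We apply our results to two families of SDSs, both obtained by standard regularization. For $\lambda>0$, let $\mathit{ML}_\lambda(R)$ be the lottery $p$ with
$$(z-p)\cdot(G_Rp-\lambda p)\le0\qquad\text{for all }z\in\Delta(A).\tag{4}$$
Setting $\lambda=0$ recovers the definition of maximal lotteries.

**Proposition 1.** *$\mathit{ML}_\lambda$ is well-defined, anonymous, neutral, weakly monotone, $\lambda$-Condorcet-consistent, and $\lambda$-maximal. Its influence is at most $2m/\lambda$, and it is ex post efficient if $n\ge\lambda$.*

*Proof.* Condition (4) says that $p$ is the Euclidean projection of $G_Rp/\lambda$ onto $\Delta(A)$. A solution thus exists by Brouwer's theorem. Let $p$ and $q$ be solutions for margin matrices $G$ and $G'$. Adding (4) for $p$ with $z=q$ to (4) for $q$ with $z=p$ yields
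$$\lambda\|p-q\|_2^2\le p^\top(G-G')q.\tag{5}$$
For $G=G'$, this proves uniqueness, and hence anonymity and neutrality. For a deviation, $G-G'=M_\theta-M_{\theta'}$, so (5) proves weak monotonicity. For deviations and abstentions, (1) and (5) give $\frac\lambda m\|p-q\|_1^2\le2\|p-q\|_1$, which bounds the influence.

Next, (4) implies $z^\top G_Rp\le\lambda(z-p)\cdot p\le\lambda$. If all margins of $x$ are at least $\lambda$, the degenerate lottery on $x$ satisfies (4).

Finally, suppose that all voters prefer $y$ to $x$ and that $p(x)>0$. Every voter contributes at least $p(x)+p(y)$ to $(G_Rp)(y)-(G_Rp)(x)$. Applying (4) to a shift of probability from $x$ to $y$ gives $n(p(x)+p(y))\le\lambda(p(y)-p(x))$. This is impossible for $n\ge\lambda$. ∎

A *scoring vector* $1\ge s_1\ge\dots\ge s_m\ge0$ awards $s_j$ points for position $j$. Let $s_\theta(x)$ be the points of $x$ in ranking $\theta$. Following the exponential mechanism of McSherry and Talwar (2007), the SDS $S_\lambda$ chooses $x$ with probability proportional to $\exp(\sum_is_{\theta_i}(x)/\lambda)$.

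**Proposition 2.** *For $\lambda\ge2$, $S_\lambda$ is anonymous, neutral, and weakly monotone, and has influence at most $4/\lambda$. An alternative that leads by $L$ points wins with probability at least $1-me^{-L/\lambda}$.*

*Proof.* For a deviation, $\phi_\theta(p,q)-\phi_{\theta'}(p,q)$ is twice the sum of $p(x)q(y)-p(y)q(x)$ over the pairs with $x\succ_\theta y$ and $y\succ_{\theta'}x$. Each term is non-negative because the lead of $x$ over $y$ weakly decreases. One voter changes each probability by a factor between $e^{-2/\lambda}$ and $e^{2/\lambda}$, so the influence is at most $e^{2/\lambda}-1\le4/\lambda$. The other claims follow from the definition. ∎

## 4 Results

Section 4.1 contains the characterization, Section 4.2 its applications, and Section 4.3 the impossibility. The longer proofs are in the appendix.

### 4.1 Characterization

We first show that delay lotteries can encode any sufficiently small skew-symmetric expression. Consider a list $(a_j,b_j)_{j=1}^K$ of pairs of bounded, anonymous, real functions of profiles. We call $K$ its *length* and $\sum_j\sqrt{\|a_j\|_\infty\|b_j\|_\infty}$ its *cost*.

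**Lemma 1.** *For every list of length $K$ and cost $\kappa\le\frac18$, there is an anonymous delay rule $g$ with $4K+1$ levels and rate $8\kappa$ such that, for all profiles $R$ and $R'$,*
$$\psi\big(g(R),g(R')\big)=\frac12\sum_j\big(a_j(R)b_j(R')-b_j(R)a_j(R')\big).$$

*Proof.* We may rescale each pair, without changing the products $a_j(R)b_j(R')$, so that $\|a_j\|_\infty=\|b_j\|_\infty=\rho_j$. On four consecutive levels, the vectors $\mathbf 1=(1,1,1,1)$, $\alpha=(1,-2,1,0)$, and $\beta=(0,1,-2,1)$ satisfy
$$\psi(\mathbf 1,\alpha)=\psi(\mathbf 1,\beta)=0,\qquad\psi(\alpha,\beta)=2.$$
Split the positive levels into $K$ consecutive blocks of four. On block $j$, let $g(R)$ equal
$$2\rho_j\mathbf 1+\tfrac12a_j(R)\alpha+\tfrac12b_j(R)\beta.$$
These entries are non-negative and sum to $8\rho_j$. Level $0$ forms its own block and receives the remaining probability $1-8\kappa$.

The probability of each block is independent of the profile, so the terms of $\psi$ that involve two different blocks cancel. The terms within block $j$ give the $j$-th summand. ∎

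Now let $f$ have influence at most $\delta\le\frac1{2m}$. For all deviations and abstentions, $p\cdot q\ge\|p\|_2^2-\delta\ge\frac1{2m}$. On deviations, define
$$t_f(R,R')=-\frac{\phi_\theta(p,q)+\phi_{\theta'}(p,q)}{2\,p\cdot q}.$$
This is the value that we want $\psi$ to take in (3). We have $t_f(R',R)=-t_f(R,R')$, and $|t_f|\le2m\delta$ by (1). A list *represents* a function $t$ on deviations if $t(R,R')=\sum_ja_j(R)b_j(R')$ for every deviation.

**Lemma 2.** *Let $f$ be weakly monotone with influence at most $\delta\in(0,\frac1{2m}]$. Suppose that a list of length $K$ and cost $\kappa$ represents $t_f$, and that $24(\kappa+\sqrt{m\delta})\le\tau\le1$. Then there is an anonymous delay rule $g$ with $4K+5$ levels and rate at most $\tau$ such that $(f,g)$ satisfies PC-strategyproofness and strict PC-participation.*

*Proof.* Let $B=\kappa^2+3m\delta$. Add to the list the pair $\sqrt{2B}\sin(\pi n/2)$ and $\sqrt{2B}\cos(\pi n/2)$, where $n$ is the number of voters in the profile. The cost becomes $\kappa+\sqrt{2B}\le3(\kappa+\sqrt{m\delta})\le\tau/8$. By Lemma 1, there is a delay rule $g$ of rate at most $\tau$ with
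$$\psi\big(g(R),g(R')\big)=B\sin\frac{\pi(n-n')}2+\frac12\sum_{j=1}^K\big(a_j(R)b_j(R')-b_j(R)a_j(R')\big)$$
for profiles with $n$ and $n'$ voters.

For a deviation, the right-hand side is $\frac12(t_f(R,R')-t_f(R',R))=t_f(R,R')$. The advantage (3) thus equals $\frac12(\phi_\theta(p,q)-\phi_{\theta'}(p,q))$, which is non-negative by weak monotonicity.

For an abstention, the right-hand side is at least $B-\kappa^2=3m\delta$. The advantage is thus at least $-\delta+\frac{3m\delta}{2m}>0$. ∎

It remains to represent $t_f$ by a single list for all electorates. This is possible because, up to anonymity, a profile has only boundedly many deviations.

**Theorem 1.** *Let $\tau\in(0,1]$ and $\delta_0=\tau^2/(144^2\,mr^4)$. For every anonymous SDS $f$ with influence at most $\delta_0$, the following are equivalent.*

1. *$f$ is weakly monotone.*
2. *$(f,g)$ is PC-strategyproof for some delay rule $g$.*
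3. *$(f,g)$ satisfies PC-strategyproofness and strict PC-participation for some anonymous delay rule $g$ with at most $16r^2+5$ levels and rate at most $\tau$.*

*Proof.* Statement 3 trivially implies Statement 2. Given Statement 2, add the advantages (3) for a deviation and for its reverse. The delay terms cancel, leaving $\phi_\theta(p,q)-\phi_{\theta'}(p,q)\ge0$. This is Statement 1.

Now let $f$ be weakly monotone. Choose a prime $Q$ with $r<Q\le2r$, and identify the rankings with the numbers $1,\dots,r$. Using the Sidon set construction of Erdős and Turán (1941), give each profile the color
$$\chi(R)=\sum_i(\theta_i,\theta_i^2)\in\mathbb Z_Q^2.$$
For a deviation, $\chi(R)-\chi(R')=(\theta-\theta',\theta^2-\theta'^2)$. The first entry is nonzero, so this vector determines $\theta+\theta'$ modulo $Q$. Since $Q$ is odd, it determines $\theta$ and $\theta'$. By anonymity, $t_f(R,R')$ therefore depends only on the color of $R$ and the vote counts of $R'$.

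For each color $c$, let $a_c$ be the indicator function of $\chi(R)=c$. Let $b_c(R')=t_f(R,R')$ if there is a deviation $(R,R')$ with $\chi(R)=c$, and $b_c(R')=0$ otherwise. These functions are well-defined and anonymous, and they represent $t_f$.

The list has length $Q^2\le4r^2$ and cost $\kappa\le4r^2\sqrt{2m\delta_0}$. Since $24(\kappa+\sqrt{m\delta_0})\le144r^2\sqrt{m\delta_0}=\tau$, Lemma 2 gives Statement 3. ∎

**Remark 1.** Delays can be replaced by $k$ extra alternatives that all voters rank last in a common order. Fix $\tau\in(0,1)$ and return $(1-\tau)f(R)+\tau g(R)$, where $g(R)$ is a lottery over the extra alternatives. The advantage becomes $(1-\tau)^2\phi_\theta+\tau^2\psi$. The same proofs apply with the constant $\tau^2/(1-\tau)^2$ in place of $p\cdot q$ and an adjusted $\delta_0$. In this version, $\Theta$ may also contain all rankings of $A$ with ties.

### 4.2 Maximal Lotteries and Scoring Rules

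The threshold $\delta_0$ does not depend on $n$. A fixed amount of smoothing thus suffices for electorates of every size.

**Theorem 2.** *For every $m$ and every $\tau\in(0,1]$, there are a constant $\lambda$, an anonymous and neutral SDS $f$, and an anonymous delay rule $g$ of rate at most $\tau$ such that*

1. *$(f,g)$ satisfies PC-strategyproofness and strict PC-participation,*
2. *$f$ is $\lambda$-Condorcet-consistent and $\lambda$-maximal, and*
3. *$f$ is ex post efficient whenever $n\ge\lambda$.*

*For every scoring vector, the first property can also be achieved with $f=S_\lambda$.*

*Proof.* Let $\lambda=2m/\delta_0$. By Propositions 1 and 2, Theorem 1 applies to $\mathit{ML}_\lambda$ and to $S_\lambda$. Proposition 1 gives the other properties for $f=\mathit{ML}_\lambda$. ∎

This $\lambda$ is exponential in $m$. A different smoothing gives a polynomial bound for maximality, although it assigns positive probability to every alternative.

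**Proposition 3.** *For every $\tau\in(0,1]$, there are an anonymous, neutral, and $O(m^9/\tau^2)$-maximal SDS $f$ and an anonymous delay rule $g$ with $2^{O(m^2)}$ levels and rate at most $\tau$ such that $(f,g)$ satisfies PC-strategyproofness and strict PC-participation.*

For scoring rules, the smallest number of levels that admits a preference cycle is already enough.

**Proposition 4.** *Fix a scoring vector and $\varepsilon>0$. For all sufficiently large $n$, there are an anonymous and neutral SDS $f$ and an anonymous delay rule $g$ with four levels and rate at most $\varepsilon$ such that $(f,g)$ is PC-strategyproof. In every profile, $f$ chooses with probability at least $1-\varepsilon$ an alternative whose score is within $\varepsilon n$ of the highest.*

**Remark 2.** Approximate efficiency survives when the delays are counted. If $f$ is $\lambda$-maximal and $g$ has rate $\tau$, the resulting lottery is $(\lambda+\tau n)$-maximal among all lotteries over outcomes. For a given $n\ge m^9$, Proposition 3 with $\tau=m^3n^{-1/3}$ thus has a total loss of $O(m^3n^{-1/3})$ per voter.

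**Remark 3.** Proposition 4 does not need exact PC preferences. In its proof, a deviation moves the lottery over outcomes by $O(1/n)$, and honesty has advantage $\Omega(1/n)$. As in (1), strategyproofness therefore persists for all skew-symmetric bilinear utilities in a neighborhood of the PC utilities, and this neighborhood does not depend on $n$.

### 4.3 The Need for Delays

Smoothing alone cannot give Theorem 2, and neither can delays that voters compare transitively. The following theorem assumes neither anonymity nor neutrality. Its one-level case concerns the model of Brandt, Lederer, and Suksompong (2023).

**Theorem 3.** *For every $m\ge3$, there is $\varepsilon>0$ with the following property. If $f$ is an $\varepsilon n$-maximal SDS on an electorate of $n\ge1/\varepsilon$ voters and $g$ has at most three levels, then $(f,g)$ is not PC-strategyproof.*

**Remark 4.** Conversely, delays do not suffice without smoothing. Consider an example of Brandt, Lederer, and Suksompong (2023): two voters report $a,b,c$, two report $b,c,a$, and one reports $c,a,b$. If a voter switches from $b,c,a$ to $c,a,b$, the unique maximal lottery moves from $p=\frac15(3,1,1)$ to $q=\frac15(1,1,3)$. Here $\phi_\theta(p,q)=-\frac8{25}$ and $p\cdot q=\frac7{25}$, so (3) is negative for every delay rule. Maximal lotteries are weakly monotone by (5), so Theorem 1 needs some bound on influence.

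**Remark 5.** Suppose that $(f,g)$ is strategyproof with respect to stochastic dominance, that is, for all expected utility maximizers. Then so is $f$, because stochastic dominance over outcomes implies stochastic dominance over alternatives. If $f$ is also *ex post* efficient, it is a random dictatorship (Gibbard, 1977), however many levels are available.

## 5 Conclusion

For voters with PC preferences, a rare common delay can do the work that individual payments do in mechanism design with money. Among anonymous rules of small influence, the only remaining constraint is weak monotonicity. In large electorates, honesty can thus be made dominant for rules that are nearly maximal or nearly identical to a given scoring rule. For maximal lotteries, neither the delays nor the approximation can be dropped.

The results have limits. Our constants are too large for practical elections, the delay rules are not neutral, and we do not address coalitions. We leave open how many levels are needed to approximate maximal lotteries, and whether the margin at which Condorcet winners are elected with certainty can be polynomial in $m$.

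## A Omitted Proofs

We prove Proposition 3 in Appendix A.1, Proposition 4 in Appendix A.2, and Theorem 3 in Appendix A.3.

### A.1 Proof of Proposition 3

We construct an SDS that depends analytically on the margins and read off a cheap representation of $t_f$ from its power series.

**Step 1: The SDS.** For a real skew-symmetric matrix $H$, consider positive solutions $p$ of
$$\frac1{p(x)}+(Hp)(x)=m\qquad\text{for all }x\in A.\tag{6}$$
This equation also describes the rest point of the urn dynamics of Brandl and Brandt (2024). Multiplying by $p(x)$ and summing shows that every solution is a lottery.

For existence, map each lottery $p$ to the lottery with entries $1/(c-(Hp)(x))$, where $c>\max_x(Hp)(x)$ is the unique number that makes them sum to $1$. This map is continuous and thus has a fixed point. There, the same summation gives $c=m$.

Let $p$ and $q$ solve (6) for $H$ and $H'$. Subtracting the equations and taking the inner product with $p-q$ yields
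$$p^\top(H-H')q=\sum_x\frac{(p(x)-q(x))^2}{p(x)q(x)}\ge\|p-q\|_1^2,\tag{7}$$
where the inequality uses Cauchy–Schwarz and $p\cdot q\le1$. In particular, the solution is unique.

Let $\lambda=(1560\,m^4/\tau)^2$, and let $f(R)$ be the solution for $H=G_R/\lambda$. This SDS is anonymous and neutral. By (6), it is $m\lambda$-maximal. By (7) and (1), it is weakly monotone and has influence at most $\delta=2/\lambda$.

**Step 2: A power series with bounds independent of $H$.** Fix $H$ with solution $p$, and let $D=\operatorname{diag}(p)$. Let $E$ be a complex skew-symmetric matrix with entries of modulus less than $\frac1{10}$. The vector $q=D(\mathbf 1+z)$ solves (6) for $H+E$ if and only if
$$z=(I-DHD)^{-1}\Big(\frac{z^2}{1+z}+DED(\mathbf 1+z)\Big),\tag{8}$$
where the fraction is taken entrywise.

As $DHD$ is real and skew-symmetric, the inverse has operator norm at most $1$. Moreover, $\|DED\|\le\frac1{10}$ and $\|DED\mathbf 1\|_2\le\frac1{10}$. On the complex ball $\|z\|_2\le\frac15$, the right-hand side of (8) therefore has norm at most $\frac1{20}+\frac1{10}+\frac1{50}<\frac15$. Its Lipschitz constant there is at most $\frac{11}{16}+\frac1{10}<1$.

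Iteration from $z=0$ thus converges uniformly to a holomorphic solution $z(E)$ with $z(0)=0$. For real $E$, the vector $q$ is real and positive, so it is the solution from Step 1.

Fix an orientation $e=(x,y)$ of each of the $d=\binom m2$ pairs of alternatives, and let
$$h_e(E)=\frac{p(x)q(y)-p(y)q(x)}{\sum_wp(w)q(w)}=\frac{p(x)p(y)(z_y-z_x)}{\sum_wp(w)^2(1+z_w)}.$$
This is a holomorphic function of the $d$ free entries of $E$, with $|h_e|\le1$ and $h_e(0)=0$. By Cauchy's estimates, its Taylor coefficient for the multi-index $\nu$ has modulus at most $10^{|\nu|}$. The coefficients are real.

For a deviation, write $\sigma_e=M_\theta(e)$, $\sigma'_e=M_{\theta'}(e)$, and $\Delta_e=(\sigma'_e-\sigma_e)/2\in\{-1,0,1\}$. The matrix $E=(G_{R'}-G_R)/\lambda$ has entries $2\Delta_e/\lambda$, and $t_f=-\sum_e\frac{\sigma_e+\sigma'_e}2h_e(E)$. Expanding and collecting terms by $\Delta_e^3=\Delta_e$ gives
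$$t_f(R,R')=\sum_e\ \sum_{\nu\in\{0,1,2\}^d\setminus\{0\}}c_{e,\nu}(R)\,\frac{\sigma_e+\sigma'_e}2\,\Delta^\nu\tag{9}$$
with anonymous coefficients. We have $|c_{e,\nu}|\le(40/\lambda)^{|\nu|}$, because $\sum_{j\ge0}(20/\lambda)^{i+2j}\le(40/\lambda)^i$ for $i\in\{1,2\}$.

**Step 3: The representation.** When represented functions are added, lengths and costs add. When they are multiplied, lengths and costs at most multiply.

For $\rho\colon\Theta\to\{-1,1\}$, let $N_\rho(R)$ count the voters with $\rho(\theta_i)=1$. On deviations,
$$\frac{\rho(\theta')-\rho(\theta)}2=\sin\frac{\pi(N_\rho(R')-N_\rho(R))}2.$$
By the subtraction formula for the sine, this function is represented with length and cost $2$. In particular, this holds for each $\Delta_e$. Furthermore,
$$\frac{\sigma_e+\sigma'_e}2\,\Delta_{e'}=\frac{\sigma'_e\sigma'_{e'}-\sigma_e\sigma_{e'}}2\,(1-\Delta_e^2),$$
as one checks separately for $\sigma_e=\sigma_e'$ and $\sigma_e\ne\sigma_e'$. This function is represented with length and cost at most $2(1+4)=10$. Hence $\frac{\sigma_e+\sigma'_e}2\Delta^\nu$ needs length and cost at most $5\cdot2^{|\nu|}$ for $\nu\ne0$.

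Let $\zeta=2\sqrt{40/\lambda}$, so that $2\zeta d\le1$. By (9), $t_f$ is represented with length at most $5d\cdot7^d$ and cost
$$\kappa\le5d\big((1+\zeta+\zeta^2)^d-1\big)\le20d^2\zeta\le\frac{64m^4}{\sqrt\lambda}.$$
Therefore $24(\kappa+\sqrt{m\delta})\le24\cdot65\,m^4/\sqrt\lambda=\tau$, and Lemma 2 applies. ∎

### A.2 Proof of Proposition 4

**Step 1: The SDS.** Replace the scoring vector by a strictly decreasing one, again denoted by $s$, that differs from it by at most $\varepsilon/4$ in each entry. Choose $\eta>0$ with $me^{-\eta\varepsilon/2}\le\varepsilon$. For $\mu\in\mathbb R^\Theta$, let $p_\mu(x)$ be proportional to $\exp(\eta\sum_\theta\mu_\theta s_\theta(x))$.

Define $f(R)=p_\mu$, where $\mu\in\Delta(\Theta)$ is the empirical distribution of $R$. An alternative that trails by more than $\varepsilon n$ original points trails by more than $\varepsilon n/2$ new points. The claim about scores follows.

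Let
$$W_\mu(\theta,\theta')=\eta\sum_{x\succ_\theta y}p_\mu(x)p_\mu(y)\big(s_{\theta'}(x)-s_{\theta'}(y)\big).$$
A deviation changes $\mu$ by $(e_{\theta'}-e_\theta)/n$, where $e_\theta$ denotes a unit vector. Expanding $p(x)q(y)-p(y)q(x)$ gives, uniformly in $\mu$,
$$n\,\phi_\theta(p,q)=W_\mu(\theta,\theta)-W_\mu(\theta,\theta')+O(1/n).\tag{10}$$
The sum $W_\mu(\theta,\theta')$ arises from $W_\mu(\theta',\theta')$, whose terms are positive, by negating the terms for the pairs on which $\theta$ and $\theta'$ disagree. By compactness, there is $\gamma>0$ with
$$W_\mu(\theta',\theta')-W_\mu(\theta,\theta')\ge\gamma\qquad\text{for all }\theta\ne\theta'\text{ and }\mu\in\Delta(\Theta).\tag{11}$$
Define the smooth positive functions $w_\theta(\mu)=W_\mu(\theta,\theta)/\|p_\mu\|_2^2$.

**Step 2: Coordinates for delay lotteries.** Fix a lottery $v^0$ with full support on the four levels and $v^0_0>1-\varepsilon$. The form $\psi$ is nondegenerate on $\mathbb R^4$, since its matrix has determinant $1$. The vector $c=(1,-1,1,-1)$ satisfies $\psi(c,v)=\sum_\ell v_\ell$ for all $v$, so $\psi(c,v^0)=1$.

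The $\psi$-orthogonal complement of $\{c,v^0\}$ therefore has a basis $\alpha,\beta$ with $\psi(\alpha,\beta)=1$, and both vectors have coordinate sum $0$. For small $X,Y,Z$, the vector $v=v^0+X\alpha+Y\beta+Zc$ is a lottery with $v_0>1-\varepsilon$. Two such lotteries satisfy
$$\psi(v,v')=XY'-YX'+Z-Z'.$$

We define $g$ by taking $X,Y,Z$ to be smooth functions of $\mu$ that do not depend on $n$. With the differential form $\omega=X\,dY-Y\,dX-dZ$, every deviation then satisfies
$$n\,\psi\big(g(R),g(R')\big)=\omega_\mu(e_{\theta'}-e_\theta)+O(1/n).\tag{12}$$

**Step 3: Choosing $X,Y,Z$.** We claim that $\omega$ can be made arbitrarily close to $\sum_\theta w_\theta\,d\mu_\theta$ on $\Delta(\Theta)$ while $X,Y,Z$ stay arbitrarily small. We use successive fast rotations, as in the method of convex integration (Nash, 1954; Gromov, 1986).

Start with $X=Y=Z=0$ and treat the rankings one at a time. For the current $\theta$ and a parameter $\rho>0$, let
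$$U=\rho\sqrt{w_\theta}\cos(\mu_\theta/\rho^2),\qquad V=\rho\sqrt{w_\theta}\sin(\mu_\theta/\rho^2).$$
Replace $(X,Y,Z)$ by $(X+U,\ Y+V,\ Z+XV-YU)$. This changes the three functions by $O(\rho)$, and it changes $\omega$ by
$$(U\,dV-V\,dU)+2(U\,dY-V\,dX)=w_\theta\,d\mu_\theta+O(\rho).$$
The implied constants depend on the previous functions but not on $\rho$. Choosing $\rho$ small enough in each of the $r$ steps proves the claim.

We may thus assume that $\omega_\mu(e_{\theta'}-e_\theta)$ is always within $\gamma/2$ of $w_{\theta'}(\mu)-w_\theta(\mu)$. Since $p\cdot q=\|p_\mu\|_2^2+O(1/n)$, equations (10)–(12) show that $n$ times the advantage (3) is at least
$$W_\mu(\theta',\theta')-W_\mu(\theta,\theta')-\frac\gamma2-O(1/n)\ \ge\ \frac\gamma2-O(1/n).$$
This is positive for large $n$. ∎

### A.3 Proof of Theorem 3

Fix three alternatives $a,b,c$, let $p^0$ be the uniform lottery on them, and let $u_\theta=M_\theta p^0$. If $\bar\theta$ denotes the reverse of $\theta$, then $u_{\bar\theta}=-u_\theta$. Hence $\sum_\theta u_\theta=0$.

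A *menu* is a family $(p_\theta)_{\theta\in\Theta}$ of lotteries over $A$. We call it *admissible* if

- $\phi_\theta(p_\theta,p_{\theta'})\ge\phi_{\theta'}(p_\theta,p_{\theta'})$ for all $\theta,\theta'$, and
- the directed graph with an edge $\theta\to\theta'$ whenever $\phi_\theta(p_\theta,p_{\theta'})<0$ is acyclic.

Suppose that $(f,g)$ is PC-strategyproof with at most three levels, and fix the reports $R_{-i}$ of all voters but $i$. Then the menu $p_\theta=f(\theta,R_{-i})$ is admissible. The first condition is weak monotonicity, which follows as in Theorem 1. For the second, an edge $\theta\to\theta'$ forces $\psi(g(\theta,R_{-i}),g(\theta',R_{-i}))>0$ by (3), and (2) excludes cycles of such inequalities.

The next lemma bounds the diameter of a menu by a *linear* expression, which we can then average. It plays the role of the bound on the derivative of a monotone map by its divergence (cf. Alberti and Ambrosio, 1999).

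**Lemma 3.** *There are an open neighborhood $\mathcal U$ of $p^0$ in $\Delta(A)$ and a constant $C>0$ such that every admissible menu in $\mathcal U$ satisfies*
$$\max_{\theta,\theta'}\|p_\theta-p_{\theta'}\|_1\le C\sum_\theta u_\theta\cdot p_\theta.$$

*Proof.* Otherwise, there are admissible menus $(p^j_\theta)$ that converge to $p^0$ and whose diameters satisfy $d_j>j\sum_\theta u_\theta\cdot p^j_\theta$. We have $d_j>0$, since both sides vanish for a constant menu. Along a subsequence, the limits
$$D_\theta=\lim_j\frac1{d_j}\Big(p^j_\theta-\frac1r\sum_{\theta'}p^j_{\theta'}\Big)$$
exist. They are not all zero, and each has coordinate sum $0$. Moreover, $\sum_\theta D_\theta=0$ and $\sum_\theta u_\theta\cdot D_\theta\le0$.

By (1), $\phi_\sigma(p^j_\theta,p^j_{\theta'})/d_j\to u_\sigma\cdot(D_\theta-D_{\theta'})$ for every ranking $\sigma$. Admissibility thus gives $(u_\theta-u_{\theta'})\cdot(D_\theta-D_{\theta'})\ge0$. These terms sum to $2r\sum_\theta u_\theta\cdot D_\theta\le0$, so all of them vanish. Summing over $\theta'$ alone now gives $u_\theta\cdot D_\theta=0$ for every $\theta$.

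It follows that $J(\theta,\theta')=u_\theta\cdot D_{\theta'}$ is skew-symmetric, and that $J(\theta,\theta')>0$ implies an edge $\theta\to\theta'$ for large $j$. Furthermore, $J(\theta',\bar\theta)=-J(\bar\theta,\theta')=J(\theta,\theta')$. A positive entry of $J$ would therefore produce the cycle $\theta\to\theta'\to\bar\theta\to\bar\theta'\to\theta$. Hence $J=0$.

Each $D_\theta$ is thus orthogonal to all vectors $u_\sigma$. Comparing two rankings that differ by swapping the adjacent alternatives $a$ and $x$ gives $p^0(a)D_\theta(x)=p^0(x)D_\theta(a)$. So $D_\theta$ is a multiple of $p^0$ with coordinate sum $0$. Then all $D_\theta$ vanish, a contradiction. ∎

*Proof of Theorem 3.* **Step 1: Maximal lotteries near a cycle.** For $\mu\in\mathbb R^\Theta$, let $G_\mu=\sum_\theta\mu_\theta M_\theta$. The uniform distribution gives $G_\mu=0$, and the differences $M_\theta-M_{\theta'}$ span all skew-symmetric matrices. There is thus a strictly positive distribution $\mu^0$ with
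$$G_{\mu^0}(a,b)=G_{\mu^0}(b,c)=G_{\mu^0}(c,a)>0$$
in which each of $a,b,c$ strictly beats every other alternative.

For $\mu$ near $\mu^0$, let $P(\mu)$ be the lottery on $a,b,c$ proportional to $(G_\mu(b,c),G_\mu(c,a),G_\mu(a,b))$. The map $P$ is smooth and $P(\mu^0)=p^0$. The vector $G_\mu P(\mu)$ is zero on $\{a,b,c\}$ and negative elsewhere. Hence $P(\mu)$ is maximal. Every maximal lottery $p$ must be supported on $\{a,b,c\}$ and satisfy $G_\mu p=0$ there, so $P(\mu)$ is the only one.

For a smooth lottery-valued map $F$ of distributions, define
$$\Lambda F=\sum_{x\in A}\partial_{v^x}F(x),\qquad v^x=(u_\theta(x))_{\theta\in\Theta}.$$
Each $v^x$ has coordinate sum $0$, so these derivatives are tangent to $\Delta(\Theta)$.

Let $P_\theta=\partial P/\partial\mu_\theta$ at $\mu^0$. Differentiating $G_\mu P(\mu)=0$ gives
$$u_\theta=-G_{\mu^0}P_\theta\qquad\text{on }\{a,b,c\}.\tag{13}$$
Since $P_\theta$ is supported on this set, skew-symmetry yields $u_\theta\cdot P_\theta=0$. Thus $\Lambda P(\mu^0)=0$.

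**Step 2: Averaging.** If the theorem fails, then for every $j$ there is an $(n_j/j)$-maximal SDS $f_j$ on $n_j\ge j$ voters all of whose menus are admissible. Choose two closed balls $\mathcal B\subsetneq\mathcal B'$ around $\mu^0$ in the relative interior of $\Delta(\Theta)$, so small that Step 1 applies on $\mathcal B'$ and $P(\mathcal B')\subseteq\mathcal U$.

Consider the profiles $R$ whose empirical distribution $\mu_R$ lies in $\mathcal B'$. By compactness and the uniqueness of maximal lotteries, $\|f_j(R)-P(\mu_R)\|_1\to0$ uniformly over these profiles. In particular, $f_j(R)\in\mathcal U$ for large $j$.

Let $F_j(\mu)$ be the expectation of $f_j(R)$ when the votes are drawn independently from $\mu$. This is a polynomial in $\mu$, and $F_j\to P$ uniformly on $\mathcal B$. For every direction $v$ with coordinate sum $0$,
$$\partial_vF_j(\mu)=\sum_i\mathbb E\Big[\sum_\theta v_\theta f_j(\theta,R_{-i})\Big].$$
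By Hoeffding's inequality, the menu of voter $i$ lies in $\mathcal U$ except with probability $e^{-\Omega(n_j)}$, uniformly for $\mu\in\mathcal B$. Applying Lemma 3 to each such menu and summing over the voters gives, uniformly on $\mathcal B$,
$$\|\partial_{e_\theta-e_{\theta'}}F_j\|_1\le C\,\Lambda F_j+o(1).$$

**Step 3: Passing to the limit.** Integrate this inequality against a smooth probability density $\xi$ with compact support in the interior of $\mathcal B$. Integration by parts moves the derivatives onto $\xi$, so uniform convergence yields
$$\Big\|\int\xi\,\partial_{e_\theta-e_{\theta'}}P\Big\|_1\le C\int\xi\,\Lambda P.$$
Letting $\xi$ concentrate at $\mu^0$, we obtain $\|P_\theta-P_{\theta'}\|_1\le C\,\Lambda P(\mu^0)=0$.

By (13), $u_\theta(a)$ is then the same for all $\theta$. However, it equals $\frac23$ when $a$ is ranked first and $-\frac23$ when $a$ is ranked last. This contradiction proves the theorem. ∎
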